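\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S^{N-1}}
\newcommand{\G}{\mathcal G}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A short proof for the critical Lane--Emden system]{A short proof of the classification of positive solutions to the critical Lane--Emden system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guo, Hu, Peng and Yuan recently showed that, for $N\ge3$ and $\frac1{p+1}+\frac1{q+1}=\frac{N-2}N$, every positive classical solution of
\[
-\Delta u=v^p,\qquad -\Delta v=u^q\qquad\text{in }\R^N
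\]
is a translated and dilated ground state. We give a short proof of this theorem in full generality. A single weighted inequality shows that any other solution would have finite total symmetry defect. This forces decay at the scale-invariant rate, and radial symmetry then follows from an absolutely convergent integral identity. The argument needs no iteration on the growth of the energy and no separate treatment of bounded solutions, and it does not rely on the nondegeneracy theorem for the ground state.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns positive classical solutions of the Lane--Emden system
\begin{equation}\label{sys}
\begin{cases}
-\Delta u=v^p&\text{in }\R^N,\\
-\Delta v=u^q&\text{in }\R^N,
\end{cases}
\end{equation}
in dimension $N\ge3$, with exponents $p,q>0$ on the critical hyperbola
\begin{equation}\label{crit}
\frac1{p+1}+\frac1{q+1}=\frac{N-2}{N}.
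\end{equation}
The two components play symmetric roles, so we take $p\le q$. Then $q>1$ and $pq>1$, while $p$ may be smaller than one. Nothing is assumed about the solution at infinity.

\subsection{Research background}
The Lane--Emden conjecture asserts that \eqref{sys} has no positive solution when the left side of \eqref{crit} exceeds the right side. Its scalar counterpart is a theorem of Gidas and Spruck \cite{GS}. Souplet \cite{S} settled the case $N=4$, and OpenAI \cite{OAI} recently treated all dimensions by comparing the segments in which parallel lines meet the superlevel sets of $u$ and $v$.

On the hyperbola itself, put $\alpha=N/(q+1)$ and $\beta=N/(p+1)$, so that
\begin{equation}\label{exp}
\alpha+\beta=N-2,\qquad q\alpha=N-\alpha=\beta+2,\qquad p\beta=N-\beta=\alpha+2.
\end{equation}
For $a\in\R^N$ and $\lambda>0$, the rescaling
\begin{equation}\label{scale}
(u,v)\longmapsto\bigl(\lambda^\alpha u(a+\lambda\,\cdot),\ \lambda^\beta v(a+\lambda\,\cdot)\bigr)
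\end{equation}
maps solutions to solutions and leaves $\int u^{q+1}$ and $\int v^{p+1}$ unchanged. In integral form, \eqref{sys} is then the Euler--Lagrange system of a Hardy--Littlewood--Sobolev inequality, whose optimizers exist by the work of Lieb \cite{Lieb}.

\subsection{Known classification results}
The critical scalar equation was classified by Caffarelli, Gidas and Spruck \cite{CGS}; see also Chen and Li \cite{CL}. For the system, Lions \cite{Lions} constructed a radial ground state. Hulshof and van der Vorst \cite{HV} proved its uniqueness and found its decay, and Frank, Kim and Pistoia \cite{FKP} proved its nondegeneracy. Solutions of finite energy are radial by results of Chen, Li and Ou \cite{CLO} and Hang \cite{Hang}.

The energy hypothesis was removed by Guo, Hu, Peng and Yuan \cite{GHPY}, whose proof is the only one we know. They extract a nonnegative defect from the comparison in \cite{OAI}, show that the ground states are isolated among all solutions, and play the defect against the local energy. J.~Li \cite{JLi} had used a scheme of the same kind for the CR Yamabe equation. Taking the result of \cite{GHPY} as an input, Huang, Jiang, Zhou and Zhou \cite{HJZZ} classified the solutions with one singular point.

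\subsection{Main result}
Let $(U,V)$ be the radial ground state with $U(0)=1$, and let $\G$ be the set of its images under \eqref{scale}. We give a new proof of the following theorem of \cite{GHPY}.

\begin{thm}\label{main}
Let $N\ge3$, let $p,q>0$ satisfy \eqref{crit}, and let $u,v\in C^2(\R^N)$ be positive and solve \eqref{sys}. Then
\[
u(x)=\lambda^\alpha U(\lambda(x-a)),\qquad v(x)=\lambda^\beta V(\lambda(x-a))
\]
for exactly one $a\in\R^N$ and one $\lambda>0$. In particular, $u$ and $v$ are strictly decreasing functions of $|x-a|$, the pair lies in $\dot W^{2,\frac{p+1}p}(\R^N)\times\dot W^{2,\frac{q+1}q}(\R^N)$, and
\[
\int_{\R^N}u^{q+1}=\int_{\R^N}v^{p+1}=\int_{\R^N}U^{q+1}=\int_{\R^N}V^{p+1}<\infty.
\]
\end{thm}

\subsection{Outline of the proof}
Throughout, we write
\[
f=u^q,\qquad g=v^p,\qquad m=u^{1/\alpha}+v^{1/\beta},\qquad \rho(x)=(1-|x|)_+ .
\]
Let $D$ be the defect of \cite{GHPY}, recalled in Section \ref{s3}, and let $D_\eta$ be its version with the weight $\eta=\rho^N$. For a solution outside $\G$ we prove that
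\begin{equation}\label{two}
D_\eta\le C\int_{B_1}(\rho m)^{N-\sigma}
\qquad\text{and}\qquad
|\{\rho m>\lambda\}|\le C\lambda^{-N}D_\eta\quad\text{for large }\lambda,
\end{equation}
with some $\sigma>0$. Together these give $D_\eta\le C$, and hence $D(\R^N)<\infty$ by scaling. It follows that $m=O(1/|x|)$. Solutions with this decay are easily shown to be radial.

The simplification over \cite{GHPY} lies in three places.
\begin{enumerate}
\item The inequalities \eqref{two} close in one step, for bounded and unbounded solutions alike. This removes the logarithmic energy iteration and the second blow-up argument.
\item Since decay is known before symmetry is proved, the last step needs no cutoff. Proposition \ref{decay} replaces the sublinear energy theorem \cite[Theorem 4.4]{GHPY}, with its cylinder estimates and its use of the area formula.
\item In the isolation theorem, the ODE argument for radial uniqueness also shows that the linearized limit has zero spherical means. A reflection then shows that the limit vanishes. This replaces the mixed integral inequality, the linearized Pohozaev identity, the Neumann series and the appeal to \cite{FKP}.
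\end{enumerate}

Several ideas are borrowed, although the results we need from \cite{OAI,GHPY} are all proved here. The potential estimates, the comparison of segments, and the use of the infimum of a power cutoff along a segment come from \cite{OAI}. The defect, the isolation theorem with its one-sided normalization, the radial comparison, and the compactness and covering arguments come from \cite{GHPY}. The identity in Proposition \ref{decay} is an uncut form of the one used there. The sign in Lemma \ref{sign} also underlies the continuous Steiner symmetrization argument of \cite{CHVY}. The comparison with $\partial_eU$ in Lemma \ref{lin} is a Perron--Frobenius argument in the spirit of \cite{FKP}, and the choice of points in Lemma \ref{reg} is the usual doubling device \cite{PQS}.

Section \ref{s2} proves the isolation theorem, Section \ref{s3} the criteria for symmetry, and Section \ref{s4} the first inequality in \eqref{two}. Section \ref{s5} concludes. From now on, ``solution'' without further qualification means a positive classical solution of \eqref{sys}. Constants $C,c>0$ depend only on $N,p,q$ unless stated otherwise.

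\section{The isolation theorem}\label{s2}

In this section we show that no element of $\G$ is a limit of solutions outside $\G$. Apart from textbook facts, the following is the only result that the paper quotes.

\begin{thm}[Lions \cite{Lions}, Hulshof--van der Vorst \cite{HV}]\label{gs}
Let $p\le q$ satisfy \eqref{crit}. The ground state $(U,V)$ is a positive radial solution lying in $\dot W^{2,\frac{p+1}p}\times\dot W^{2,\frac{q+1}q}\subset L^{q+1}\times L^{p+1}$, and $|x|^{N-2}V(x)$ is bounded.
\end{thm}

Let $K(x)=c_N|x|^{2-N}$ be the fundamental solution of $-\Delta$. We recall the Riesz representation: if $w\in C^2(\R^N)$ is nonnegative and superharmonic, then
\begin{equation}\label{riesz}
w=K*(-\Delta w)+c_w\qquad\text{with a constant }0\le c_w\le\inf w.
\end{equation}
Indeed, the Green potentials of $-\Delta w$ in the balls $B_R$ lie below $w$ and increase to $K*(-\Delta w)$, and nonnegative entire harmonic functions are constant.

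\begin{prop}\label{pot}
Every solution satisfies $u=K*g$ and $v=K*f$. For all $x\in\R^N$ and $r>0$,
\begin{gather}
\int_{B_r(x)}f\le Cr^\alpha,\qquad\int_{B_r(x)}g\le Cr^\beta,\label{morrey}\\
\int_{|y-x|>r}K(x-y)g(y)\dd y\le Cr^{-\alpha},\qquad
\int_{|y-x|>r}K(x-y)f(y)\dd y\le Cr^{-\beta}.\label{tail}
\end{gather}
The functions $|\nabla K|*g$ and $|\nabla K|*f$ are locally bounded, and $\nabla u=\nabla K*g$, $\nabla v=\nabla K*f$.
\end{prop}

\begin{proof}
Let $M_f=\int_{B_1}f$ and $M_g=\int_{B_1}g$. By \eqref{riesz}, $u\ge cM_g$ and $v\ge cM_f$ on $B_1$. Thus $M_f\ge cM_g^q$ and $M_g\ge cM_f^p$, which bounds both numbers because $pq>1$. Rescaling gives \eqref{morrey}. As $\alpha,\beta<N$, it follows that $\inf u=\inf v=0$, so the constants in \eqref{riesz} vanish. Summing \eqref{morrey} over dyadic annuli gives \eqref{tail}. Finally, $|\nabla K|*g(x)\le C\sup_{B_1(x)}g+Cu(x)$, and likewise for $f$. The same splitting justifies differentiation under the integral sign.
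\end{proof}

We record some consequences for the ground state. The radial equations give $U',V'<0$ for $r>0$, and $U,V\to0$ by integrability. Newton's formula $K*h(x)=\int\min\{K(x),K(y)\}h(y)\dd y$, valid for radial $h\ge0$, shows that
\[
V(x)\ge K(x)\int_{B_{|x|}}U^q=\frac{|x|\,|\nabla V(x)|}{N-2},
\]
and similarly for $U$. Hence $U^q\in L^1(\R^N)$ by Theorem \ref{gs}, and
\begin{equation}\label{grad}
|\nabla U|\le CU,\qquad|\nabla V|\le CV.
\end{equation}
Since $\min\{K(x),K(y)\}$ is nonincreasing in $|y|$, the same formula gives
\begin{equation}\label{kappa}
K*(U^q\chi_{B_R^c})\le\kappa_RV,\qquad\text{where }\ \kappa_R=\frac{\int_{B_R^c}U^q}{\int_{B_R}U^q}\to0\ \text{ as }R\to\infty.
\end{equation}

If $(u,v)$ is any solution, then $(\phi,\psi)=(u-U,v-V)$ solves the linear system
\begin{equation}\label{linsys}
-\Delta\phi=P\psi,\qquad-\Delta\psi=Q\phi
\end{equation}
with the positive continuous coefficients
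\begin{equation}\label{coef}
P=p\int_0^1\bigl(V+s(v-V)\bigr)^{p-1}\dd s,\qquad Q=q\int_0^1\bigl(U+s(u-U)\bigr)^{q-1}\dd s.
\end{equation}

\begin{lemma}\label{ode}
Let $P,Q$ be any positive continuous radial functions, and let $\phi,\psi\in C^2(\R^N)$ be radial and satisfy \eqref{linsys}. If $\phi(0)=0$, $\phi\ge-MU$ and $\psi\ge-MV$ for some $M>0$, then $\phi=\psi=0$. Consequently, every solution that is radial about some point belongs to $\G$.
\end{lemma}

\begin{proof}
We have
\[
r^{N-1}\phi'(r)=-\int_0^rs^{N-1}P\psi\dd s,\qquad r^{N-1}\psi'(r)=-\int_0^rs^{N-1}Q\phi\dd s.
\]
Suppose $\psi(0)>0$. As long as $\psi$ stays positive, $\phi$ is decreasing and negative, so $\psi$ increases. Hence this holds for all $r>0$, which is incompatible with $\phi\ge-MU$ and $U\to0$. If $\psi(0)<0$, the same reasoning gives $\psi\le\psi(0)$ everywhere, which is incompatible with $\psi\ge-MV$. So $\psi(0)=0$, and Gronwall's inequality gives $\phi=\psi=0$.

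For the last assertion, rescale so that the center is the origin and $u(0)=1$, and apply the first assertion to $(u-U,v-V)$ with $M=1$.
\end{proof}

\begin{thm}\label{iso}
If solutions $(u_j,v_j)$ converge locally uniformly to an element of $\G$, then $(u_j,v_j)\in\G$ for all large $j$.
\end{thm}

The proof rests on a Liouville lemma for the linearized system with one-sided bounds.

\begin{lemma}\label{lin}
Let $\phi,\psi\in C^2(\R^N)$ satisfy \eqref{linsys} with $P=pV^{p-1}$ and $Q=qU^{q-1}$. If $\phi\ge-MU$ and $\psi\ge-MV$ for some $M>0$, and if $\phi(0)=0$ and $\nabla\phi(0)=0$, then $\phi=\psi=0$.
\end{lemma}

\begin{proof}
The means of $\phi$ and $\psi$ over spheres centered at the origin satisfy the hypotheses of Lemma \ref{ode}, so they vanish. It therefore suffices to prove that $\phi$ and $\psi$ are radial.

Since $|\phi|\le\phi+2MU$, the vanishing of the means gives $\int U^q|\phi|\le2M\int U^{q+1}<\infty$. Moreover, $\phi+qMU$ and $\psi+qMV$ are nonnegative and superharmonic, and their spherical means tend to zero at infinity. By \eqref{riesz},
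\begin{equation}\label{linint}
\phi=K*(P\psi),\qquad\psi=K*(Q\phi),
\end{equation}
with absolutely convergent integrals. Fix a unit vector $e$. The pair $(A,B)=(-\partial_eU,-\partial_eV)$ also solves \eqref{linsys}, has zero spherical means, and obeys \eqref{grad}. So it satisfies \eqref{linint} too.

Let $H=\{x\cdot e>0\}$, let $x^*$ be the reflection of $x$ in $\partial H$, and put
\[
\Phi(x)=|\phi(x)-\phi(x^*)|,\qquad\Psi(x)=|\psi(x)-\psi(x^*)|.
\]
Let $\Gamma$ be the integral operator on $H$ with the positive symmetric kernel $K(x-y)-K(x-y^*)$. In $H$ we have $A,B>0$, and taking odd parts in \eqref{linint} gives
\[
A=\Gamma(PB),\qquad B=\Gamma(QA),\qquad\Phi\le\Gamma(P\Psi),\qquad\Psi\le\Gamma(Q\Phi).
\]
By Tonelli's theorem,
\[
\int_HQA\Phi\le\int_HQA\,\Gamma(P\Psi)=\int_HPB\Psi\le\int_HPB\,\Gamma(Q\Phi)=\int_HQA\Phi.
\]
The last integral is finite because $QA\le CU^q$. Hence $\Phi=\Gamma(P\Psi)$ almost everywhere in $H$.

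Since $|x-y^*|^2=|x-y|^2+4(x\cdot e)(y\cdot e)$, the kernel is bounded below by a positive multiple of $x\cdot e$ when $x\in H\cap B_1$ and $y$ lies in a fixed compact subset of $H$. If $\Psi\not\equiv0$, then $\Phi$ is also bounded below by a positive multiple of $x\cdot e$ in $H\cap B_1$, contrary to $\nabla\phi(0)=0$. Thus $\Psi\equiv0$, and then $\Phi\equiv0$. As $e$ was arbitrary, $\phi$ and $\psi$ are radial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{iso}]
If the theorem fails, we may assume that no $(u_j,v_j)$ lies in $\G$ and that the limit is $(U,V)$. Since $U$ has a strict maximum at the origin, $u_j$ has a local maximum at a point tending to $0$. After rescalings that tend to the identity, we have $u_j(0)=1$ and $\nabla u_j(0)=0$.

Let $\eps_j=\sup_{\R^N}(1-u_j/U)\in[0,1]$. Proposition \ref{pot} gives $v_j\ge(1-\eps_j)^qV$. Since $q>1$ and $pq>1$, Bernoulli's inequality yields
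\[
v_j\ge(1-q\eps_j)V,\qquad v_j^p\ge(1-pq\eps_j)V^p.
\]
Now $\int K\,(v_j^p-V^p)=u_j(0)-U(0)=0$ and $\int KV^p=1$. Therefore
\begin{equation}\label{L1}
\int_{\R^N}K\,|v_j^p-V^p|=2\int_{\R^N}K\,(V^p-v_j^p)_+\le2pq\,\eps_j.
\end{equation}
In particular $\eps_j>0$, as otherwise $v_j=V$ and $u_j=U$. The functions
\[
\phi_j=\frac{u_j-U}{\eps_j}\ge-U,\qquad\psi_j=\frac{v_j-V}{\eps_j}\ge-qV
\]
solve \eqref{linsys}, and the coefficients $P_j,Q_j$ given by \eqref{coef} tend locally uniformly to $pV^{p-1}$ and $qU^{q-1}$. Inequality \eqref{L1} reads $\int KP_j|\psi_j|\le2pq$, so $\psi_j$ is bounded in $L^1_\loc$. So is $\phi_j=K*(P_j\psi_j)$, because $\int_{B_R}K(x-y)\dd x\le|B_R|K(y)$. By interior elliptic estimates, a subsequence converges in $C^1_\loc$ to a smooth pair satisfying the hypotheses of Lemma \ref{lin}. This pair is zero.

Thus $\delta_j=\sup_{B_R}|\phi_j|/U\to0$ for each fixed $R$. From $t^q\ge1+q(t-1)$ we get
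\[
u_j^q\ge U^q\bigl(1-q\eps_j(\delta_j+\chi_{B_R^c})\bigr).
\]
Convolving with $K$ and using \eqref{kappa}, we find $v_j\ge(1-q\eps_j(\delta_j+\kappa_R))V$ on all of $\R^N$. Since $u_j=K*v_j^p$, it follows that $u_j\ge(1-C\eps_j(\delta_j+\kappa_R))U$. By the definition of $\eps_j$, this means $1\le C(\delta_j+\kappa_R)$. That is false when first $R$ and then $j$ are large.
\end{proof}

\section{The defect and two criteria for radial symmetry}\label{s3}

In this section we define the defect and show that a solution belongs to $\G$ if its defect vanishes, or if $m=O(1/|x|)$.

Let $\mathrm de$ be the uniform probability measure on $\Sph$, and let $\Sigma_f=\{(x,t):0<t<f(x)\}$. For $e\in\Sph$ and $(x,t)\in\Sigma_f$, put
\[
\ell(e,x,t)=\inf\{s>0:f(x+se)\le t\},\qquad
I=\{x+se:-\ell(-e,x,t)<s<\ell(e,x,t)\}.
\]
We call $I=I(e,x,t)$ a \emph{chord} of $f$. The function $\ell$ is lower semicontinuous, hence measurable. The set $\Sigma_g$ and the chords $J=J(e,y,\tau)$ of $g$ are defined in the same way.

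\begin{lemma}\label{length}
For all $x\in\R^N$ and $r>0$,
\[
\int_{\Sph}\int_0^{f(x)}\chi_{\{|I|>r\}}\dd t\dd e\le Cr^{\alpha-N}.
\]
The same holds with $g,J,\beta$ in place of $f,I,\alpha$. In particular, almost every chord is bounded.
\end{lemma}

\begin{proof}
If $|I|>2r$, then for one choice of the sign
\[
t<\min_{0\le s\le r}f(x\pm se)\le\frac N{r^N}\int_0^rf(x\pm se)s^{N-1}\dd s.
\]
The integral of the right side in $e$ is the mean of $f$ over $B_r(x)$. This is at most $Cr^{\alpha-N}$ by \eqref{morrey}.
\end{proof}

For a bounded chord $I$, we write $x_\pm$ for its endpoints, ordered along $e$, and $c_I=\frac12(x_++x_-)\cdot e$. The mean of a function $h$ over $I$ is denoted by $\langle h\rangle_I$. Note that $u(x_\pm)=t^{1/q}$. For fixed $t$, each line parallel to $e$ meets $\{f>t\}$ in a disjoint union of chords. By Fubini's theorem, for almost every $e$ we have the \emph{averaging rule}
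\begin{equation}\label{avg}
\int_{\Sigma_f}h(x,t)\dd x\dd t=\int_{\Sigma_f}\langle h(\cdot,t)\rangle_I\dd x\dd t
\end{equation}
whenever $h$ is nonnegative or integrable. Factors depending only on $I$ and $t$ pass through the mean. The same notation and rule apply to $g$.

Equip $\Sph\times\Sigma_f\times\Sigma_g$ with the measure $\mathrm d\mu=\mathrm de\dd x\dd t\dd y\dd\tau$. Outside a null set, $I$ and $J$ are bounded and lie on distinct parallel lines. There we define
\[
W_J(x)=\langle K(x-\cdot)\rangle_J,\qquad T(I,J)=\langle\partial_eW_J\rangle_I.
\]
Thus $T(I,J)$ is the mean of $\partial_eK(x-y)$ over $I\times J$.

\begin{lemma}\label{sign}
For $x$ off the line of $J$, the number $\partial_eW_J(x)$ has the sign of $c_J-x\cdot e$. Moreover, $T(I,J)$ has the sign of $c_J-c_I$. (Signs take the values $-1,0,1$.)
\end{lemma}

\begin{proof}
If $y_\pm$ are the endpoints of $J$, then $|J|\,\partial_eW_J(x)=K(x-y_-)-K(x-y_+)$, which proves the first claim. By symmetry, $W_J$ is therefore a strictly decreasing function of $|x\cdot e-c_J|$ on the line of $I$. The second claim follows from $|I|\,T(I,J)=W_J(x_+)-W_J(x_-)$.
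\end{proof}

The \emph{defect} of the solution in an open set $\Omega$ is
\[
D(\Omega)=\int_{\{\overline I\cup\overline J\subset\Omega\}}(c_J-c_I)\,T(I,J)\dd\mu\in[0,\infty].
\]
It is monotone in $\Omega$ and superadditive on disjoint sets, and $D(B_R)\to D(\R^N)$ as $R\to\infty$. Under \eqref{scale}, the measure $\mu$ gains the factor $\lambda^{2-N}$ by \eqref{exp}, and the integrand gains the factor $\lambda^{N-2}$. So the rescaled solution has defect $D(a+\lambda\Omega)$ in $\Omega$.

\begin{lemma}\label{lsc}
If solutions $(u_j,v_j)$ converge locally uniformly to a solution $(u,v)$, then their defects satisfy $D(\Omega)\le\liminf_jD_j(\Omega)$ for every open set $\Omega$.
\end{lemma}

\begin{proof}
The function $\ell$ is monotone in $t$. So for almost every $(e,x,t)$ it is finite, and continuous in $t$. At such a point, for each small $\eps>0$ and all large $j$,
\[
\ell(e,x,t)-\eps\le\ell_j(e,x,t)\le\ell(e,x,t-\eps).
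\]
Indeed, $f>t$ on the closed segment from $x$ to $x+(\ell(e,x,t)-\eps)e$, while $f=t-\eps$ at $x+\ell(e,x,t-\eps)e$. Thus the endpoints of almost every chord converge, for $g$ as well as for $f$. The integrand $(c_J-c_I)T(I,J)$ is continuous in the endpoints, and $\overline I\cup\overline J\subset\Omega$ is an open condition. Fatou's lemma completes the proof.
\end{proof}

\begin{thm}\label{zero}
A solution with $D(\R^N)=0$ belongs to $\G$.
\end{thm}

\begin{proof}
By Lemma \ref{sign}, $c_I=c_J$ almost everywhere. For fixed $e$, the left side depends only on $(x,t)$ and the right side only on $(y,\tau)$. Hence, for $e$ in a set $S$ of full measure, both sides are almost everywhere equal to a constant $c(e)$. For $e\in S$ and every $x$, Proposition \ref{pot} and \eqref{avg} give
\[
\partial_eu(x)=\int_{\Sigma_g}\partial_eK(x-y)\dd y\dd\tau=\int_{\Sigma_g}\partial_eW_J(x)\dd y\dd\tau.
\]
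By Lemma \ref{sign}, $\partial_eu(x)$ has the sign of $c(e)-x\cdot e$. The same holds for $\partial_ev(x)$.

Choose a basis $e_1,\dots,e_N\in S$, and let $a$ be the point with $a\cdot e_i=c(e_i)$ for all $i$. Then $\nabla u(a)=0$, and so $c(e)=a\cdot e$ for every $e\in S$. Thus $\nabla u(x)\cdot e$ and $\nabla v(x)\cdot e$ have the sign of $(a-x)\cdot e$ for a dense set of directions. This forces both gradients to be multiples of $a-x$. So $u$ and $v$ are radial about $a$, and Lemma \ref{ode} applies.
\end{proof}

\begin{prop}\label{decay}
A solution for which $|x|\,m(x)$ is bounded belongs to $\G$.
\end{prop}

\begin{proof}
Here constants may depend on the solution. We have $f\le C(1+|x|)^{\alpha-N}$ and $g\le C(1+|x|)^{\beta-N}$. Since $1<N-\beta<N$, it follows that $|\nabla K|*g\le C(1+|x|)^{\beta+1-N}$. Hence
\[
\int|\nabla K(x-y)|\dd\mu=\int_{\R^N}f\,(|\nabla K|*g)\le C\int_{\R^N}(1+|x|)^{-N-1}\dd x<\infty.
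\]
We may therefore use \eqref{avg} and Fubini's theorem freely, and we obtain
\[
\int\arctan(c_I)\,T(I,J)\dd\mu=\int_{\Sph}\int_{\Sigma_f}\arctan(c_I)\,\langle\partial_eu\rangle_I\dd x\dd t\dd e=0,
\]
because $u(x_+)=u(x_-)$. In the same way $\int\arctan(c_J)\,T(I,J)\dd\mu=0$. Subtracting,
\[
\int(\arctan c_J-\arctan c_I)\,T(I,J)\dd\mu=0.
\]
By Lemma \ref{sign}, the integrand is nonnegative and vanishes only where $c_I=c_J$. So $D(\R^N)=0$, and Theorem \ref{zero} applies.
\end{proof}

\section{A weighted estimate of the defect}\label{s4}

In this section we prove the first inequality in \eqref{two}. Recall that $\rho=(1-|x|)_+$ and $\eta=\rho^N$. Put $\eta_I=\inf_I\eta$ and $\eta_J=\inf_J\eta$, and define
\[
D_\eta=\int\min\{\eta_I,\eta_J\}\,(c_J-c_I)\,T(I,J)\dd\mu.
\]

\begin{prop}\label{est}
Let $\sigma=\frac12\min\{1,\alpha,\beta\}$. Every solution satisfies
\[
D_\eta\le C\int_{B_1}(\rho m)^{N-\sigma}\dd x<\infty.
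\]
\end{prop}

We first bound $D_\eta$ by terms that involve only the oscillation of $\eta$.

\begin{lemma}\label{osc}
We have $D_\eta\le\int_{B_1}(E_f+E_g)$, where
\[
E_f(x)=f(x)\int_{\R^N}\bigl(\eta(x)-\eta(y)\bigr)_+K(x-y)g(y)\dd y
+2u(x)\int_{\Sph}\int_0^{f(x)}\bigl(\eta(x)-\eta_I\bigr)\dd t\dd e,
\]
and $E_g$ is obtained by exchanging $(u,f,I)$ with $(v,g,J)$.
\end{lemma}

\begin{proof}
Write $\gamma=\min\{\eta_I,\eta_J\}$, $\xi=x\cdot e-c_I$ and $\zeta=y\cdot e-c_J$. In integrals against $\mu$, the kernels $K$ and $\partial_eK$ are evaluated at $x-y$. A chord of positive weight lies in $B_1$. So every such integrand below is dominated by $C(\chi_{B_1}(x)+\chi_{B_1}(y))(K+|\nabla K|)$, which is integrable by Proposition \ref{pot}.

By \eqref{avg}, we may replace $T(I,J)$ by $\partial_eK$ in the definition of $D_\eta$. Since $c_J-c_I=-(x-y)\cdot e+\xi-\zeta$, this gives $D_\eta=X_0+X_f+X_g$, where
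\[
X_0=(N-2)\int\gamma\,\frac{((x-y)\cdot e)^2}{|x-y|^2}\,K\dd\mu,\qquad
X_f=\int\gamma\,\xi\,\partial_eK\dd\mu,\qquad
X_g=-\int\gamma\,\zeta\,\partial_eK\dd\mu.
\]
The critical relation gives $(N-2)\gamma=(\alpha+\beta)\gamma\le\alpha\eta(x)+\beta\eta(y)$. The mean over $e$ of the quotient in $X_0$ is $1/N$. Hence
\begin{equation}\label{X0}
X_0\le\frac1{q+1}\int_{B_1}\eta u^{q+1}+\frac1{p+1}\int_{B_1}\eta v^{p+1}.
\end{equation}

In $X_f$ we split $\gamma=\eta_I-(\eta_I-\eta_J)_+$ and use \eqref{avg} together with the integration by parts formula
\begin{equation}\label{ibp}
\langle\xi\,\partial_eh\rangle_I=\tfrac12\bigl(h(x_+)+h(x_-)\bigr)-\langle h\rangle_I.
\end{equation}
For the first part, integrate in $(y,\tau)$ and take $h=u$ in \eqref{ibp}. Since $\int_0^{f}(u-t^{1/q})\dd t=u^{q+1}/(q+1)$ and $0\le\eta(x)-\eta_I$, we get
\begin{align*}
\int\eta_I\,\xi\,\partial_eK\dd\mu&=-\int_{\Sph}\int_{\Sigma_f}\eta_I\,(u-t^{1/q})\dd x\dd t\dd e\\
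&\le-\frac1{q+1}\int_{B_1}\eta u^{q+1}+\int\bigl(\eta(x)-\eta_I\bigr)K\dd\mu.
\end{align*}
For the second part, take $h=K(\cdot-y)$ in \eqref{ibp} and discard the positive endpoint terms:
\[
-\int(\eta_I-\eta_J)_+\,\xi\,\partial_eK\dd\mu\le\int(\eta_I-\eta_J)_+K\dd\mu
\le\int\Bigl[\bigl(\eta(x)-\eta(y)\bigr)_++\eta(y)-\eta_J\Bigr]K\dd\mu.
\]
Because $-\partial_eK(x-y)=\partial_eK(y-x)$, the term $X_g$ obeys the same two bounds with the roles of $f$ and $g$ exchanged. When these four bounds are added to \eqref{X0}, the energy terms cancel. The remaining terms sum to $\int_{B_1}(E_f+E_g)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{est}]
Fix $x\in B_1$, and abbreviate $\rho=\rho(x)$, $m=m(x)$ and $w=\rho m$. At this point $u\le m^\alpha$ and $f\le m^{N-\alpha}$. If $w\le1$, then $E_f(x)\le3\eta fu\le3w^N\le3w^{N-\sigma}$.

If $w>1$, let $r=\rho w^{-1/2}<\rho$. For $|y-x|\le r$ we have
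\[
\eta(x)-\eta(y)\le N\rho^{N-1}r=N\rho^Nw^{-1/2}.
\]
The same bound holds for $\eta(x)-\eta_I$ if $|I|\le r$. For the other points $y$ and chords $I$, we bound these differences by $\rho^N$ and use \eqref{tail} and Lemma \ref{length}. Since $mr=w^{1/2}$,
\[
E_f(x)\le C\rho^N\bigl(w^{-1/2}fu+fr^{-\alpha}+ur^{\alpha-N}\bigr)
\le Cw^N\bigl(w^{-1/2}+w^{-\alpha/2}+w^{-(N-\alpha)/2}\bigr)\le Cw^{N-\sigma}.
\]
The estimate of $E_g$ is the same with $\beta$ in place of $\alpha$. Now apply Lemma \ref{osc}.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s5}

We first show that a solution outside $\G$ carries a definite amount of defect near every point where it is large. Note that \eqref{scale} replaces $m$ by $\lambda m(a+\lambda\,\cdot)$.

\begin{lemma}\label{reg}
There are $L,\delta>0$, depending only on $N,p,q$, such that every solution outside $\G$ satisfies
\[
D(B_r(x))\ge\delta\qquad\text{whenever}\quad r\,m(x)\ge L.
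\]
\end{lemma}

\begin{proof}
Otherwise, after rescaling, there are solutions $(u_j,v_j)\notin\G$ with $m_j(0)\ge j$ and $D_j(B_1)<1/j$. Let $x_j$ be a maximum point of $\rho m_j$. Then $\rho(x_j)m_j(x_j)\ge j$, and $m_j\le2m_j(x_j)$ on the ball of radius $\rho(x_j)/2$ about $x_j$. This ball lies in $B_1$. Applying \eqref{scale} with $a=x_j$ and $\lambda=1/m_j(x_j)$, we obtain solutions outside $\G$ with
\[
m_j(0)=1,\qquad m_j\le2\ \text{ in }B_{j/2},\qquad D_j(B_{j/2})<1/j.
\]
By interior elliptic estimates, a subsequence converges locally uniformly to a nonnegative classical solution of \eqref{sys} with $m(0)=1$. Both components of the limit are positive by the strong maximum principle. The limit has zero defect in every ball by Lemma \ref{lsc}, so it belongs to $\G$ by Theorem \ref{zero}. This contradicts Theorem \ref{iso}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $(u,v)$ is a solution outside $\G$.

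\smallskip
\emph{Step 1: a weak-type bound.}
Let $\lambda\ge2L$. For each $x$ with $\rho(x)m(x)>\lambda$, put $r_x=L\rho(x)/\lambda\le\rho(x)/2$. Lemma \ref{reg} gives $D(B_{r_x}(x))\ge\delta$, and on this ball
\[
\eta\ge\Bigl(\frac{\rho(x)}2\Bigr)^N=\Bigl(\frac{\lambda r_x}{2L}\Bigr)^N.
\]
So the pairs of chords inside this ball contribute at least $c\lambda^Nr_x^N$ to $D_\eta$. By Vitali's covering lemma, there is a disjoint family of such balls whose fivefold enlargements cover $\{\rho m>\lambda\}$. Summing over this family gives
\[
|\{\rho m>\lambda\}|\le C\lambda^{-N}D_\eta.
\]

\emph{Step 2: the total defect is finite.}
For $\Lambda\ge2L$, Proposition \ref{est} and Step 1 give
\[
D_\eta\le C\Lambda^{N-\sigma}+C\int_\Lambda^\infty\lambda^{N-\sigma-1}|\{\rho m>\lambda\}|\dd\lambda
\le C\Lambda^{N-\sigma}+C\Lambda^{-\sigma}D_\eta.
\]
Fix $\Lambda$ so that $C\Lambda^{-\sigma}\le\frac12$. Since $D_\eta$ is finite, we conclude that $D(B_{1/2})\le2^ND_\eta\le C$. The constant depends only on $N,p,q$, and every rescaling of $(u,v)$ also lies outside $\G$. Hence $D(B_R)\le C$ for all $R$, and $D(\R^N)<\infty$.

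\smallskip
\emph{Step 3: decay and symmetry.}
By superadditivity,
\[
D(B_{|x|/2}(x))\le D(\R^N)-D(B_{|x|/2})\to0\qquad\text{as }|x|\to\infty.
\]
Lemma \ref{reg} then gives $|x|\,m(x)<2L$ for all large $|x|$. By Proposition \ref{decay}, $(u,v)\in\G$, a contradiction.

\smallskip
Thus every solution has the stated form. Since $U$ and $V$ are strictly decreasing, $a$ is the only maximum point of $u$, and $\lambda=u(a)^{1/\alpha}$. Proposition \ref{pot} and Tonelli's theorem give $\int U^{q+1}=\int U^q\,(K*V^p)=\int V^{p+1}$. The remaining assertions follow from Theorem \ref{gs} by scaling.
\end{proof}

\end{document}
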